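# Sharp Convergence of Grad's Hermite Expansion for the Nonlinear Boltzmann Equation in a Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarna, Giesselmann and Torrilhon (SIAM J. Numer. Anal. 58, 2020) proved that Grad's Hermite approximation with stable boundary conditions converges for linear kinetic equations, provided the collision operator is bounded and the solution is regular enough. We prove convergence for the nonlinear hard-sphere Boltzmann equation in a three-dimensional channel. For small data, the moment system of order $M$ has a global solution, and its error is at most $CM^{-1/2}$, uniformly in time and in the Knudsen number. No regularity of the solution is assumed, and the rate is optimal. The result covers inflow boundaries and isothermal diffuse walls. For steady flows and odd $M$, it also covers diffuse walls with variable temperature and velocity.

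## Introduction

Grad's method [10] replaces the velocity dependence of a gas by a finite Hermite series. Expansions about a fixed Maxwellian, which are the subject of this article, are used with the quadratic collision operator to compute flows between walls [14]. One wants to know whether such computations approach the Boltzmann solution, how fast they do so, and whether they remain accurate at small Knudsen numbers.

The available answers for boundary value problems concern linear equations. Torrilhon [21] studied convergence experimentally. Stable boundary conditions were constructed in [17, 19], and their half-space theory was developed in [16]. Following the analysis in [20], Sarna, Giesselmann and Torrilhon [18] proved convergence with these boundary conditions. Their theorem, which is the closest earlier result, has three further restrictions. It needs a bounded collision operator, which excludes hard spheres. It assumes a square integrable spatial gradient, which can fail at grazing velocities even for smooth data. Finally, its bound on the hydrodynamic error degenerates with the Knudsen number, and a uniform bound is left open there.

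For the quadratic operator, the spectral convergence theorems [8, 11, 15] concern Fourier methods for spatially homogeneous gases. We know of no earlier convergence theorem for a Hermite approximation of a nonlinear Boltzmann boundary value problem.

We prove such a theorem, free of the three restrictions above. The main difficulty is that the quadratic term requires a maximum-norm bound that is uniform in $M$. For the Boltzmann equation such bounds come from particle trajectories [12], which the moment system does not have. We show instead that passing from the energy norm to the maximum norm costs a factor $M^{1/2}$, while the grazing singularity can be approximated with error $M^{-1/2}$, without a logarithm. The two factors cancel, and the nonlinear error equation becomes a contraction.

Several tools are borrowed. Comparing with a function that satisfies the discrete boundary condition follows [18], and closing a nonlinear estimate by an inverse inequality is a familiar finite element device. Polynomial test functions for the hydrodynamic part are used in [7], tangential Sobolev norms in a layer in [3], and weighted derivatives near grazing velocities in [2, 13]. Appendix D uses the parity structure known from radiative transfer [6].

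Section 1 introduces the equation and its approximation. Section 2 contains the main results and their proofs, apart from four technical proofs given in the appendices. Section 3 treats physical examples.

## 1 Boltzmann Equation

Let $\Omega=(0,1)\times(\mathbb R/2\pi\mathbb Z)^2$, and write $x=(y,x_\parallel)$ and $\xi=(v,\xi_\parallel)\in\mathbb R^3$. Time ranges over $I$, which is either $\mathbb R$ or a circle. The circle covers periodic and steady flows. Initial value problems are treated in Section 2.6.

Let $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and let $\varepsilon\in(0,1]$ be the Knudsen number. In the Navier–Stokes scaling, the density $F=\mu+\varepsilon\sqrt\mu f$ is governed by

$$\mathcal Lf:=(v\partial_y+D)f+\varepsilon^{-1}Lf=\Gamma(f,f)+S,\qquad D:=\varepsilon\partial_t+\xi_\parallel\cdot\nabla_{x_\parallel}.\tag{1.1}$$

Here $S$ is a given source, $\Gamma(f,g)=\Gamma^+(f,g)-\frac12f\nu[g]-\frac12g\nu[f]$, and

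$$\Gamma^+(f,g)=\iint|\xi-\xi_*|\sqrt{\mu(\xi_*)}f(\xi')g(\xi_*')\,d\omega\,d\xi_*,\qquad \nu[g]=\int|\xi-\xi_*|(\sqrt\mu g)(\xi_*)\,d\xi_*.$$

The measure $d\omega$ is normalised on $\mathbb S^2$, and $\xi',\xi'_*=\frac12(\xi+\xi_*\pm|\xi-\xi_*|\omega)$. The linearised operator is $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-K$, with $\nu=\nu[\sqrt\mu]$.

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb R^3)$. The symbols $|\cdot|_2$, $|\cdot|_\nu$, $|\cdot|_*$ and $|\cdot|_\gamma$ denote the $L^2$ norms for the measures $d\xi$, $\nu\,d\xi$, $\nu^{-1}d\xi$ and $|v|\,d\xi$. The orthogonal projection onto $\ker L=\operatorname{span}\{1,\xi,|\xi|^2\}\sqrt\mu$ is $\mathbf P$. Constants hidden in $\lesssim$ never depend on $M$ or $\varepsilon$.

We use the following classical facts [1, 9]. The operator $L$ is symmetric, $\nu\simeq\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, the gradient $\nabla\nu$ is bounded, $\mathbf P\Gamma=0$, and

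$$\langle Lu,u\rangle\gtrsim|(1-\mathbf P)u|_\nu^2,\qquad |Lu|_*\lesssim|(1-\mathbf P)u|_\nu,\qquad|\Gamma(f,g)|_*\lesssim|f|_\nu|g|_\nu.\tag{1.2}$$

The last bound follows from the Cauchy–Schwarz inequality and the exchange of pre- and post-collisional velocities.

Let $\xi_n=\pm v$ be the outward normal velocity at a wall. The boundary condition is

$$f=f_{in}+\sigma\psi\qquad\text{for }x\in\partial\Omega,\ \xi_n<0.\tag{1.3}$$

We consider three cases.

* **(I) Inflow:** $\sigma=0$. This is the condition studied in [18].
* **(D) Diffuse reflection at the reference state:** $\psi=\sqrt\mu$. For $f_{in}=0$ this is an isothermal wall at rest.
* **(W) Diffuse reflection at a heated or moving wall:** $\psi=\sqrt\mu+\varepsilon f_{in}$, so that the incoming density is a multiple of $\mu+\varepsilon\sqrt\mu f_{in}$.

In cases (D) and (W), the wall density $\sigma(t,x)$ is an unknown, and we require zero mass flux and fixed total mass:

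$$\langle f,v\sqrt\mu\rangle=0\ \text{ on }\partial\Omega,\qquad\int_\Omega\langle f,\sqrt\mu\rangle\,dx=0.\tag{1.4}$$

### 1.1 Moments and Hermite polynomials

Let $V_M$ consist of the polynomials of total degree at most $M$, multiplied by $\sqrt\mu$. Let $\Pi_M$ be the orthogonal projection onto $V_M$; non-integer indices are rounded down. Set $\Delta_j=\Pi_j-\Pi_{j-1}$. We denote the orthonormal one-dimensional Hermite functions by $h_j$.

The operator $a_i=\partial_{\xi_i}+\xi_i/2$ lowers the Hermite degree by one, and

$$\xi_i=a_i+a_i^*,\qquad\mathcal N:=\sum_ia_i^*a_i=\sum_jj\Delta_j.$$

In particular, $\xi_i$ and $\partial_{\xi_i}$ have norm $O(M^{1/2})$ on $V_M$.

### 1.2 Assumptions on the Data

Put $H^n=H^n(I\times(\mathbb R/2\pi\mathbb Z)^2)$, so that only tangential and time derivatives are counted. We write

* $\|\cdot\|_n$ and $\|\cdot\|_{n,*}$ for the norms of $L^2_yH^n$ with velocity norm $|\cdot|_\nu$ and $|\cdot|_*$;
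* $\|\cdot\|_{n,\infty}$ for the norm of $L^\infty_yH^n$ with velocity norm $|\cdot|_\nu$;
* $|\cdot|_{n,\gamma}$ for the $H^n$ norm on the walls with velocity norm $|\cdot|_\gamma$.

Solutions and sources are measured by

$$\mathcal E_n(u)=\|u\|_n+\varepsilon^{-1}\|(1-\mathbf P)u\|_n,\qquad\mathcal F_n(S)=\|S\|_{n,*}+\varepsilon^{-1}\|\mathbf PS\|_n.$$

Functions in $H^2$ have integrable Fourier transforms. Hence (1.2) and Young's inequality give, for $n\ge2$,

$$\begin{gathered}\|\Gamma(f,g)\|_{n,*}\lesssim\|f\|_{2,\infty}\|g\|_n+\|f\|_n\|g\|_{2,\infty},\qquad\|\Gamma(f,g)\|_{n,*}\lesssim\|f\|_{n,\infty}\|g\|_n,\\ \|\Gamma(f,g)/\nu\|_{2,\infty}\lesssim\|f\|_{2,\infty}\|g\|_{2,\infty}.\end{gathered}\tag{1.5}$$

To describe the grazing singularity, let $\hat v=\min(1,|v|)$ and

$$[u]_{n,a}=\operatorname*{ess\,sup}_\xi\,\langle\xi\rangle^n\hat v^{\,a}\|u(\xi)\|_{L^2_yH^n},\qquad[u]_n=[u]_{n,0}.$$

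The norm $[u]_n^\infty$ is defined like $[u]_n$, with $L^\infty_y$ in place of $L^2_y$. We set

$$\|u\|_Z=[u]_7^\infty+[\partial_yu]_{6,1/2}+\inf_{\nabla_\xi u=p+q}\big([p]_6+[q]_{6,1/2}+[\nabla_\xi q]_{5,3/2}\big).$$

Here $\nabla_\xi u$ is the distributional gradient on $\mathbb R^3$, whereas $\nabla_\xi q$ is taken on $\{v\ne0\}$.

**Assumption 1.1.** The boundary datum is $f_{in}=\ell+\sqrt\varepsilon\,g$, where

$$\ell=\big(\rho+U\cdot\xi+\tfrac12\theta(|\xi|^2-3)\big)\sqrt\mu,\qquad\nabla_x\cdot U=0,\quad\nabla_x(\rho+\theta)=0\ \text{ in }I\times\Omega.$$

With $\|g\|_{in}=\sup_{\xi_n<0}\langle\xi\rangle^9(\|g\|_{H^9}+\|\nabla_\xi g\|_{H^9})$, the size of the data,

$$d=\|(\rho,U,\theta)\|_{H^{10}(I\times\Omega)}+\|g\|_{in}+\mathcal F_9(S)+\|S/\nu\|_Z,$$

is finite. In cases (D) and (W), $U_1=0$ on the walls and $\int_\Omega\rho\,dx=\int_\Omega\langle S,\sqrt\mu\rangle dx=0$.

In case (W), all data and unknowns are independent of time. Moreover, either $M$ is odd, or they are also independent of $x_\parallel$ (planar flow).

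For fixed $\varepsilon$ one may take $\ell=0$, so the splitting of $f_{in}$ matters only for uniformity in $\varepsilon$.

### 1.3 Moment Approximation

Let $u^e$ and $u^o$ be the even and odd parts of $u$ in $v$. For $u\in V_M$, the function $\Pi_M(vu^e)$ is odd in $v$. It therefore equals $vJu^e$ for a unique even function $Ju^e\in V_{M-1}$. For $h$ given on $\{\xi_n<0\}$, let $\bar h$ be its even extension in $v$.

**Definition 1.2.** A function $u$ with values in $V_M$ satisfies the *boundary condition with datum $h$* if

$$u^o=\Pi_M\big[\operatorname{sgn}(\xi_n)\big(Ju^e-\bar h-\sigma\bar\psi\big)\big]\quad\text{on }\partial\Omega,\tag{1.6}$$

where $\sigma=0$ in case (I), and $u$ satisfies (1.4) otherwise. The *moment approximation* $f_M$ takes values in $V_M$, satisfies the boundary condition with datum $f_{in}$, and solves

$$\Pi_M\mathcal Lf_M=\Pi_M\big(\Gamma(f_M,f_M)+S\big).\tag{1.7}$$

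Condition (1.6) is the stable condition of [18, 19] written without coordinates. In the notation of [18], $J$ has the matrix $(A^{(M,M-1)})^{-1}A^{(M,M)}$. The condition involves only the trace of $\Pi_M(vu)$, which the equation defines.

We also allow $M=\infty$ in all three cases, with $\Pi_\infty=J=1$. Then (1.6) says that $u=h+\sigma\psi$ for $\xi_n<0$.

**Remark 1.3.** If $u\in V_{M-1}$, then $Ju^e=u^e$. Such a function satisfies (1.6) whenever $u=h+\sigma\psi$ for $\xi_n<0$.

## 2 Convergence Analysis

The proof has four steps.

1. Project the solution into $V_{M-1}$, where Remark 1.3 applies.
2. Prove linear stability uniformly in $M$ and $\varepsilon$, and a maximum-norm bound that loses $M^{1/2}$.
3. Construct the Boltzmann solution and show that its projection error is $O(M^{-1/2})$.
4. Solve the nonlinear error equation by contraction.

### 2.1 The Projection Operator

For $M\ge4$ we use the de la Vallée Poussin mean $\hat\Pi_M=\sum_j\chi_j\Delta_j$. Here $\chi_j=1$ for $j\le\max(3,\lfloor M/2\rfloor)$, $\chi_j=0$ for $j\ge M$, and $\chi_j$ is affine in between. This operator maps into $V_{M-1}$ and preserves the moments of degree at most three. Since $|\chi_{j+1}-\chi_j|\le4/M$ and $\xi_i=a_i+a_i^*$,

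$$|(1-\hat\Pi_M)u|_2\le|(1-\Pi_{M/2})u|_2,\qquad|[\xi_i,\hat\Pi_M]u|_2\lesssim M^{-1/2}|(\Pi_M-\Pi_{M/4})u|_2.\tag{2.1}$$

### 2.2 Main Result

**Theorem 2.1.** There are $d_0,C>0$, depending only on $I$, with the following property. Let $0<\varepsilon\le1$ and $M\ge4$, and let Assumption 1.1 hold with $d\le d_0$. Then the Boltzmann problem and the moment system have solutions $f$ and $f_M$ on all of $I$, and

$$\|f\|_{2,\infty}+\|f_M\|_{2,\infty}\le Cd,\qquad\mathcal E_4(f-f_M)\le\frac{Cd}{\sqrt M}.\tag{2.2}$$

Each solution is unique among those with $\|\cdot\|_2<\infty$ and $\|\cdot\|_{2,\infty}\le Cd_0$. In particular, by Sobolev embedding in time,

$$\sup_{t\in I}\Big(\|(f-f_M)(t)\|_{L^2(\Omega\times\mathbb R^3)}+\frac1\varepsilon\|(1-\mathbf P)(f-f_M)(t)\|_{L^2(\Omega\times\mathbb R^3)}\Big)\lesssim\frac d{\sqrt M}.$$

No other closure or boundary condition can improve this rate within $V_M$.

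**Theorem 2.2.** Let $\varepsilon=1$ and $S=0$. There are arbitrarily small, smooth, compactly supported inflow data whose steady planar solution satisfies, for some $c>0$ and all $M\ge4$,

$$\|(1-\Pi_M)f\|_{L^2(\Omega\times\mathbb R^3)}\ge cM^{-1/2}.$$

### 2.3 Error Equation

Define the scaled projection error $r$, the error $e$ in the moments, and the total error $E$ by

$$\varepsilon r=f-\hat\Pi_Mf,\qquad e=f_M-\hat\Pi_Mf,\qquad E=f_M-f=e-\varepsilon r.$$

By Remark 1.3, and because $\hat\Pi_M$ preserves (1.4), the moment system is equivalent to

$$\Pi_M\mathcal Le=\Pi_M\big[\mathcal L(\varepsilon r)+2\Gamma(f,E)+\Gamma(E,E)\big],\qquad e\text{ has boundary datum }\varepsilon r.\tag{2.3}$$

The next two lemmas concern the linear problem underlying (2.3).

**Lemma 2.3 (Stability).** Let $4\le M\le\infty$ and $2\le n\le9$. In cases (D) and (W), suppose that $\int_\Omega\langle S,\sqrt\mu\rangle dx=0$. In case (W), impose the restrictions of Assumption 1.1 and let $d$ be small. Then $\Pi_M\mathcal Lu=\Pi_MS$ has a unique solution $u=\mathcal S_M(S,h)$ with boundary datum $h$, and

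$$\mathcal E_n(u)+\varepsilon^{-1/2}|Ju^e-\sigma\sqrt\mu|_{n,\gamma}\lesssim\mathcal F_n(S)+\varepsilon^{-1/2}|h|_{n,\gamma}.\tag{2.4}$$

In case (W), the right side also bounds $\|\sigma\|_{H^n}$. If $I=\mathbb R$ and $S,h$ vanish for $t<0$, then so does $u$.

*Proof.* See Appendix A. ∎

The normal flux matrix $A=\Pi_Mv|_{V_M}$ has a kernel, on which the equation contains no normal derivative. We measure that part of a source by

$$\|S\|_{\ker}=\operatorname*{ess\,sup}_y\ \sup\big\{|\langle S(y),\phi\rangle_{H^2L^2_\xi}|:\ \phi\in H^2(\ker A),\ \|\phi\|_{H^2L^2_\nu}\le1\big\}\le\|S/\nu\|_{2,\infty}.$$

**Lemma 2.4 (Maximum norm).** For finite $M$, the solution in Lemma 2.3 satisfies

$$\|u\|_{2,\infty}\lesssim M^{1/2}\big(\mathcal E_4(u)+\|S\|_{3,*}\big)+\varepsilon\|S\|_{\ker}.$$

*Proof.* See Appendix B. ∎

### 2.4 Projection Error

**Lemma 2.5.**

(i) $\|\Gamma(f,g)/\nu\|_Z\lesssim\|f\|_Z\|g\|_Z$.

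(ii) Let $u=\mathcal S_\infty(S,\sqrt\varepsilon g)$, where $\|g\|_{in}+\mathcal F_9(S)+\|S/\nu\|_Z\le1$. Then $\|u\|_Z\lesssim1$.

(iii) For this $u$ we have $\|\hat\Pi_Mu\|_{3,\infty}\lesssim1$, and $r=\varepsilon^{-1}(1-\hat\Pi_M)u$ satisfies

$$\|r\|_5+\|\varepsilon v\partial_yr\|_{4,*}+\sqrt\varepsilon\,|r|_{4,\gamma}\lesssim M^{-1/2}.$$

*Proof.* See Appendix C. ∎

### 2.5 Proof of Theorem 2.1

*The Boltzmann solution.* The constraints on $\ell$ give $\mathbf P(\xi\cdot\nabla_x\ell)=0$. Therefore $\mathcal F_9(\mathcal L\ell)+\|\mathcal L\ell/\nu\|_Z\lesssim d$. We seek $f=\ell+u$ with

$$u=\mathcal S_\infty\big(\Gamma(\ell+u,\ell+u)+S-\mathcal L\ell,\ \sqrt\varepsilon g\big).$$

By Lemma 2.3, Lemma 2.5(i)–(ii) and (1.5), the right side is a contraction on a ball of radius $O(d)$ in the norm $\mathcal E_9+\|\cdot\|_Z$. This gives $f$, with $\|f\|_{4,\infty}\lesssim d$. Since $\hat\Pi_M\ell=\ell$, Lemma 2.5(iii) holds for $f$ with an additional factor $d$.

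*Consistency.* Introduce the norms

$$\|e\|_X=M^{1/2}\mathcal E_4(e)+\|e\|_{2,\infty},\qquad\|S\|_Y=M^{1/2}\mathcal F_4(S)+\varepsilon\|S\|_{\ker}.$$

Lemmas 2.3 and 2.4 give

$$\|\mathcal S_M(S,h)\|_X\lesssim\|S\|_Y+M^{1/2}\varepsilon^{-1/2}|h|_{4,\gamma}.\tag{2.5}$$

The residual is $\mathcal L(\varepsilon r)=\varepsilon v\partial_yr+\varepsilon Dr+Lr$. Its hydrodynamic part vanishes, because $\Pi_3r=0$. Lemma 2.5(iii) then gives $\mathcal F_4(\mathcal L(\varepsilon r))\lesssim dM^{-1/2}$.

The residual also equals $\Gamma(f,f)+S-\mathcal L\hat\Pi_Mf$. The term $v\partial_y\hat\Pi_Mf$ is orthogonal to $\ker A$, so

$$\varepsilon\|\mathcal L(\varepsilon r)\|_{\ker}\lesssim\|f\|_{2,\infty}^2+\|S/\nu\|_{2,\infty}+\|\hat\Pi_Mf\|_{3,\infty}\lesssim d.$$

Together with Lemma 2.5(iii), these bounds yield

$$\|\mathcal L(\varepsilon r)\|_Y+\|\varepsilon r\|_X+M^{1/2}\varepsilon^{-1/2}|\varepsilon r|_{4,\gamma}\lesssim d.\tag{2.6}$$

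*The moment solution.* From $\mathbf P\Gamma=0$ and (1.5) we obtain

$$\|\Gamma(E,E')\|_Y\lesssim\|E\|_X\|E'\|_X,\qquad\|\Gamma(f,E)\|_Y\lesssim d\|E\|_X.\tag{2.7}$$

By (2.5)–(2.7), the map

$$e\mapsto\mathcal S_M\big(\mathcal L(\varepsilon r)+2\Gamma(f,e-\varepsilon r)+\Gamma(e-\varepsilon r,e-\varepsilon r),\ \varepsilon r\big)$$

is a contraction on a ball of radius $O(d)$ in $X$. The required smallness of $d$ is independent of $M$ and $\varepsilon$. The fixed point solves (2.3) and gives $\|E\|_X\lesssim d$, which proves (2.2).

*Uniqueness.* For $M\le\infty$, two solutions $u,u'$ satisfy $u-u'=\mathcal S_M(\Gamma(u+u',u-u'),0)$. In the stated class, the right side is a linear contraction of $u-u'$ in $\mathcal E_2$. Hence $u=u'$. ∎

**Remark 2.6.** The proof has two further consequences.

(a) The source in (1.7) may be replaced by any $S_M$ with $\|S_M-S\|_Y\le d$ that satisfies the mass condition.

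(b) If $I=\mathbb R$, two small solutions whose data agree for $t<0$ coincide for $t<0$. Indeed, their difference is the fixed point of an affine contraction, which preserves support in $t\ge0$ by Lemma 2.3.

### 2.6 Initial Data

Consider case (I) or (D) with $I=\mathbb R$, and let the data vanish for $t\le0$. By Remark 2.6(b), Theorem 2.1 then describes a gas starting from equilibrium. Other initial states can be included at fixed $\varepsilon$. Put $\|u\|_{(s)}=\|(1+\mathcal N)^su\|_{H^s_xL^2_\xi}$.

**Corollary 2.7.** Let $f_I$ be smooth in $x$, of Schwartz class in $\xi$, and zero near the walls. In case (D), let it have zero total mass. There are a fixed integer $s$ and a constant $C_\varepsilon$ such that the following holds if $d'=d+C_\varepsilon\|f_I\|_{(s)}\le d_0$. The problems with $f(0)=f_I$ and $f_M(0)=\Pi_Mf_I$ have solutions for all $t\ge0$, and these satisfy (2.2) with $d'$ in place of $d$.

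*Proof.* For $j\le11$, let $f^{(j)}$ and $f_M^{(j)}$ be the time derivatives at $t=0$ computed recursively from (1.1) and (1.7) with $S=0$. They vanish near the walls, and have zero mass in case (D).

By (C.2) and (C.3), $\Gamma$ is continuous on Schwartz functions. Moreover, $\|(1-\Pi_M)u\|_{(s)}\le M^{-1}\|u\|_{(s+1)}$. Induction in $j$ therefore gives, for any prescribed $s'$ and sufficiently large $s$,

$$\|f^{(j)}\|_{(s')}+M\|f^{(j)}-f^{(j)}_M\|_{(s')}\le C_\varepsilon\|f_I\|_{(s)}.$$

Let $f^a$ and $f^a_M$ be the corresponding Taylor polynomials, multiplied by a time cutoff equal to one near zero. Their residuals $R$ and $R_M$ in the two source-free equations are $O(t^{11})$, and they differ by $O(M^{-1})$.

Apply Theorem 2.1 and Remark 2.6(a) with the sources $S+1_{t<0}R$ and $S+1_{t<0}R_M$. By Remark 2.6(b), the solutions equal $f^a$ and $f_M^a$ for $t<0$. They therefore take the required initial values. ∎

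### 2.7 Proof of Theorem 2.2

Take $\ell=0$, and $g=0$ at $y=1$. At $y=0$, take a smooth $g$ supported in $|\xi|\le\varkappa$, with $0\le g\le g(0)=\alpha$. We first choose $\varkappa$ small and then $\alpha$ small. By uniqueness, the solution is steady and planar. It satisfies

$$v\partial_yf+\beta f=G,\qquad\beta=\nu+\nu[f]\ge\nu/2,\qquad G=Kf+\Gamma^+(f,f).$$

By (C.1)–(C.3), the first derivatives of $\beta$ and $G$ in $y$ and $\xi$ are bounded in $L^2_y$, locally uniformly in $\xi$. Both functions are therefore continuous up to $y=0$.

*A jump at grazing velocities.* Lemma 2.3 gives $\|f\|_0\le C\alpha\varkappa^2+C_\varkappa\alpha^2$. Since $\|Kf(\xi)\|_{L^2_y}\lesssim\|f\|_0$, estimate (C.5) gives

$$\sup_y|f|\le|g|+C|v|^{-1/2}\|f\|_0+C_\varkappa\alpha^2.$$

Integrating against the kernel of $K$ yields $|G(0,0)|\le C\alpha\varkappa^2+C_\varkappa\alpha^2$. Thus $g-G/\beta\ne0$ at $(y,\xi)=(0,0)$.

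For $Y,V>0$, Duhamel's formula gives the bounded convergence

$$f(sY,sV,\xi_\parallel)\longrightarrow f^0:=\frac{G_0}{\beta_0}+\Big(g_0-\frac{G_0}{\beta_0}\Big)e^{-\beta_0Y/V}\qquad(s\to0),\tag{2.8}$$

where the subscript zero denotes evaluation at $y=v=0$. In particular, $\partial_V^2f^0\not\equiv0$.

*Testing the jump.* Choose $\phi\in C_c^\infty((0,\infty)^2\times\mathbb R^2)$ with $\int f^0\partial_V^2\phi=1$, and put $\phi_s=\phi(y/s,v/s,\xi_\parallel)$. In $L^2(dy\,d\xi)$,

$$\|\phi_s\|\simeq s,\qquad\|\partial_v^2\phi_s\|\simeq s^{-1},\qquad(f,\partial_v^2\phi_s)\to1.$$

Theorem 2.1 gives $\|(1-\Pi_R)f\|\le CR^{-1/2}$. Summing over dyadic $R\le M$ gives $\|\partial_v^2\Pi_Mf\|\le CM^{1/2}$. For small $s$, it follows that

$$\tfrac12\le Cs^{-1}\|(1-\Pi_M)f\|+CsM^{1/2}.$$

Taking $s$ to be a small multiple of $M^{-1/2}$ proves the theorem. ∎

### 2.8 Discussion

**Comparison with the linear theory.** For the solution just constructed, (2.8) implies $\|\partial_yf(\xi)\|^2_{L^2_y}\ge c/v$ for small $|\xi|$ with $v>0$. Hence $\partial_yf\notin L^2$, and a regularity hypothesis of the kind made in [18] is unavailable. In cases (I) and (D), dropping $\Gamma$ from our proof gives the Knudsen-uniform estimate for the linearised equation with data of any size.

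**Limitations.** The data are small and the walls are flat. For $I=\mathbb R$, the data are square integrable in time. The constant in Corollary 2.7 depends on $\varepsilon$ when $f_I\ne0$. Case (W) needs a bound on $\sigma$ without loss of derivatives, which we have proved only under the restrictions of Assumption 1.1.

## 3 Examples: Couette Flow, Heat Transfer and Thermal Creep

For $i=0,1$, let the wall $y=i$ have temperature $1+\varepsilon\theta_i(x_\parallel)$ and tangential velocity $\varepsilon W_i(x_\parallel)$, with $\theta_i$ and $W_i$ small in $H^{11}$. With $\zeta_0=y(1-y)^2$ and $\zeta_1=y^2(y-1)$, set

$$U_\parallel=\sum_i\zeta_i'W_i,\qquad U_1=-\sum_i\zeta_i\operatorname{div}W_i,\qquad\theta=(1-y)\theta_0+y\theta_1,\qquad\rho=\frac1{|\Omega|}\int_\Omega\theta\,dx-\theta.$$

Let $\mu_w$ be the Maxwellian with density $1+\varepsilon\rho$, velocity $\varepsilon U$ and temperature $1+\varepsilon\theta$. Taylor's formula gives $f_{in}:=(\mu_w-\mu)/(\varepsilon\sqrt\mu)=\ell+O(\varepsilon)$ in $\|\cdot\|_{in}$. Thus Assumption 1.1 holds uniformly in $\varepsilon$. Case (W) becomes the exact diffuse law $F=(1+\varepsilon\sigma)\mu_w$.

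Theorem 2.1 therefore covers these steady three-dimensional flows, including thermal creep, for every odd $M\ge5$. For constant $W_i$ and $\theta_i$, it covers nonlinear Couette flow and heat transfer for every $M\ge4$.

## 4 Conclusion

Near equilibrium, Grad's Hermite expansion with stable boundary conditions converges to the nonlinear hard-sphere Boltzmann solution in a channel. The grazing singularity fixes the rate at $M^{-1/2}$, and the estimate holds uniformly from the kinetic to the fluid regime. Curved boundaries and unsteady flows past heated impermeable walls are not covered.

## Appendix A: Proof of Lemma 2.3

Let $\Lambda$ be the projection onto $\ker L$ that is orthogonal in $L^2(v^2d\xi)$. It is bounded for $|\cdot|_\nu$, and

$$u-\Lambda u=(1-\Lambda)(1-\mathbf P)u.$$

The function $\Lambda u$ is determined by the fluxes $\langle vu,\phi\rangle$ with $\phi\in v\ker L\subset V_3$. In particular, $\Lambda$ vanishes on $\ker A$, so (1.2) gives

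$$\langle Lu,u\rangle\gtrsim|u|_\nu^2\qquad(u\in\ker A).\tag{A.1}$$

We first treat cases (I) and (D). Take the Fourier transform in $(t,x_\parallel)$ and fix a frequency $(\tau,k)$. Norms without a Sobolev index refer to this frequency. By Plancherel's theorem, it suffices to prove estimates uniformly in $(\tau,k)$.

*Energy.* Put $b=Ju^e-\sigma\sqrt\mu$ and $B=|b|_\gamma+|h|_\gamma$, summed over both walls. For $\phi\in V_{M-1}$, the definition of $J$ and (1.6) give

$$\langle\xi_nu^e,\phi\rangle=\langle\xi_n(b+\sigma\sqrt\mu),\phi\rangle,\qquad\langle\xi_nu^o,\phi\rangle=\langle|v|(b-\bar h),\phi\rangle.\tag{A.2}$$

Taking $\phi\in v\ker L$ shows that

$$|\Lambda u-\sigma\sqrt\mu|_\nu\lesssim B\quad\text{at each wall}.\tag{A.3}$$

In case (D), zero mass flux means $\langle|v|(b-\bar h),\sqrt\mu\rangle=0$. In both cases, therefore,

$$\langle\xi_nu,u\rangle=2\operatorname{Re}\langle\xi_nu^o,Ju^e\rangle=2\operatorname{Re}\langle|v|(b-\bar h),b\rangle\ge|b|_\gamma^2-|\bar h|_\gamma^2.$$

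Testing the equation with $u/\varepsilon$ gives

$$\varepsilon^{-2}\|(1-\mathbf P)u\|^2+\varepsilon^{-1}|b|_\gamma^2\lesssim\mathcal F(S)\mathcal E(u)+\varepsilon^{-1}|h|_\gamma^2.\tag{A.4}$$

*Hydrodynamic part.* We claim that

$$\|u\|\lesssim\mathcal D:=\varepsilon^{-1}\|(1-\mathbf P)u\|+\|S\|_*+B.\tag{A.5}$$

Let $T=S-\varepsilon^{-1}Lu$, so that $\|T\|_*\lesssim\mathcal D$. Fix a small $\eta\in(0,1)$.

Suppose first that $|(\varepsilon\tau,k)|<\eta$. Then $k=0$, and the equation gives $\|\partial_y\Lambda u\|\lesssim\eta\|u\|+\mathcal D$. With $\sigma_0$ the value of $\sigma$ at $y=0$, (A.3) yields

$$\|u-\sigma_0\sqrt\mu\|\lesssim\eta\|u\|+\mathcal D.$$

In case (I), $\sigma_0=0$. In case (D), zero total mass gives $|\sigma_0|\lesssim\|u-\sigma_0\sqrt\mu\|$. Thus (A.5) holds once $\eta$ is small.

Suppose next that $|(\varepsilon\tau,k)|\ge\eta$. Extend $u$ and $T$ to $y\in\mathbb R/2\mathbb Z$ by the reflection $(y,v)\mapsto(-y,-v)$. This adds point sources $\pm2vu^o$ at the walls. By (A.2), their moments against $V_3$ are $O(B)$.

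Let $u_j$ and $T_j$ be the Fourier coefficients in $y$, and put $\varrho_j=|(\varepsilon\tau,\pi j,k)|$. Test the equation for $u_j$ with

$$\phi=\varrho_j^{-1}(\varepsilon\tau+\pi jv+k\cdot\xi_\parallel)\mathbf Pu_j\in V_3.$$

A product of nonzero polynomials is nonzero, so compactness gives $|\phi|_2\simeq|\mathbf Pu_j|_2$. We obtain

$$|\mathbf Pu_j|_2\lesssim|(1-\mathbf P)u_j|_2+\varrho_j^{-1}(|T_j|_*+B).$$

Since $\sum_j\varrho_j^{-2}\le C_\eta$, summing the squares proves (A.5). Estimates (A.4) and (A.5) give (2.4) and uniqueness.

*Existence.* Let $M$ be finite, and let $n_o$ be the dimension of the odd part of $V_M$. The symmetric matrix $A$ exchanges the two parities and maps the even part onto the odd part. Its rank is therefore $2n_o$.

By (A.1), the component of $u$ in $\ker A$ can be eliminated algebraically. There remains an ordinary differential system of size $2n_o$, with $n_o$ conditions at each wall. Case (D) adds one unknown and one condition at each wall. Thus uniqueness implies existence. In case (D), the total mass condition follows from the equation when $k=0$ and $\tau\ne0$. The frequency $(0,0)$ is reached by a weak limit $\tau\to0$.

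For $M=\infty$, take a weak limit of the finite-dimensional solutions and of $(b,\sigma)$. Each flux $\langle vu,\phi\rangle$ with $\phi\in\bigcup_jV_j$ is bounded in $H^1(0,1)$. This bounds $\sigma$ through (A.3), and lets the equation and (A.2) pass to the limit. By density, the limit satisfies $u=h+\sigma\sqrt\mu$ for $\xi_n<0$.

*Causality.* If the data vanish for $t<0$, the energy identity shows that $\|u(t)\|^2_{L^2}$ is non-increasing there. It is also integrable on $(-\infty,0)$, so it vanishes.

*Case (W).* This is case (D) with datum $h+\varepsilon\sigma f_{in}$. Appendix D shows that, for the steady problem (D), the right side of (2.4) bounds $\|\sigma\|_{H^n}$. Since

$$\varepsilon^{-1/2}|\varepsilon\sigma f_{in}|_{n,\gamma}\lesssim d\|\sigma\|_{H^n},$$

a Neumann series completes the proof. ∎

## Appendix B: Proof of Lemma 2.4

Fixing the two tangential Hermite indices splits $A$ into Jacobi matrices. Their eigenvalues are zeros of $h_j$ with $j\le M+1$. Since $h_j''+(j+\frac12-\frac{v^2}4)h_j=0$, Sturm comparison shows that distinct zeros are at least $\pi(j+\frac12)^{-1/2}$ apart. The zeros are symmetric about the origin. Hence every nonzero eigenvalue of $A$ has modulus at least $cM^{-1/2}$.

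Split $u=u_0+u_1$, where $u_0\in\ker A$ and $u_1$ is orthogonal to $\ker A$ *in $L^2(\nu\,d\xi)$*. Let $u_1'$ be the unweighted orthogonal projection of $u$ onto $(\ker A)^\perp$. On $V_M$ we have $|\phi|_\nu\lesssim M^{1/4}|\phi|_2$. Since $u_1$ minimises $|\cdot|_\nu$ on $u+\ker A$,

$$|u_1|_\nu\le|u_1'|_\nu\lesssim M^{1/4}|u_1'|_2\lesssim M^{3/4}|Au|_2\lesssim M\sup_{0\ne\phi\in V_M}\frac{|\langle vu,\phi\rangle|}{|\phi|_\nu}.$$

Put $\Theta=\mathcal E_4(u)+\|S\|_{3,*}$. Applying this inequality to $\partial_yu_1$ and using the equation gives $\|\partial_yu_1\|_3\lesssim M\Theta$. Consequently,

$$\|u_1\|_{3,\infty}^2\lesssim\|u_1\|_3\big(\|u_1\|_3+\|\partial_yu_1\|_3\big)\lesssim M\Theta^2.$$

For almost every $y$, test the equation with $u_0(y)$ in $H^2L^2_\xi$. The normal derivative drops out, and $D$ is skew-symmetric. Thus

$$\langle Lu_0,u_0\rangle_{H^2L^2_\xi}=\operatorname{Re}\langle\varepsilon S-(\varepsilon D+L)u_1,u_0\rangle_{H^2L^2_\xi}.$$

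By (A.1), $\|u_0\|_{2,\infty}\lesssim\|u_1\|_{3,\infty}+\varepsilon\|S\|_{\ker}$. ∎

## Appendix C: Proof of Lemma 2.5

### C.1 Collision operators and part (i)

The kernel of $K$ is [1, 9]

$$\mathsf k=\frac{c_1}{|\xi-\xi_*|}\exp\Big(-\frac{|\xi-\xi_*|^2}8-\frac{(|\xi|^2-|\xi_*|^2)^2}{8|\xi-\xi_*|^2}\Big)-c_2|\xi-\xi_*|e^{-(|\xi|^2+|\xi_*|^2)/4}.$$

With $z=\xi-\xi_*$, it follows that $|\mathsf k|\lesssim|z|^{-1}e^{-c|z|^2}$ and $|\nabla_\xi\mathsf k|\lesssim\langle\xi\rangle|z|^{-2}e^{-c|z|^2}$. The first majorant is square integrable, and its integral over $z_\parallel$ is bounded by a Gaussian in $z_1$. Therefore, for $0<\eta\le1$,

$$[Ku]_n\lesssim[u]_{n,1/2},\qquad[K(1_{|v|<\eta}u)]_n\lesssim\eta^{1/2}[u]_{n,1/2},\qquad[\nabla_\xi Ku]_{n-1}\lesssim[u]_n.\tag{C.1}$$

These bounds also hold with $L^\infty_y$ in place of $L^2_y$.

Energy conservation gives $\langle\xi\rangle\le\langle\xi'\rangle\langle\xi'_*\rangle$. Since $\omega_1$ is uniformly distributed on $[-1,1]$, we also have $\int|\xi_1'|^{-1/2}d\omega\lesssim|\xi-\xi_*|^{-1/2}$. As $H^n$ is an algebra for $n\ge2$,

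$$[\Gamma^+(f,g)/\nu]_n\lesssim[f]_{n,1/2}[g]_n^\infty,\qquad[\Gamma^+(f,g)/\nu]_n^\infty\lesssim[f]_n^\infty[g]_n^\infty.\tag{C.2}$$

The form $\Gamma^+$ is symmetric. Using $\xi-\xi_*$ as the integration variable gives

$$\nabla_\xi\Gamma^+(f,g)=\Gamma^+(\nabla_\xi f,g)+\Gamma^+(f,\nabla_\xi g)+\tilde\Gamma^+(f,g),\tag{C.3}$$

where $\tilde\Gamma^+$ contains $\nabla\sqrt\mu$ in place of $\sqrt\mu$ and also satisfies (C.2). This proves (i) for the gain term, with $q=0$.

For the loss term, put $\beta=\nu[g]/\nu$. Uniformly in $\xi$,

$$\|\beta\|_{L^\infty_yH^7}+\|\nabla_\xi\beta\|_{L^\infty_yH^7}+\|\partial_y\beta\|_{L^2_yH^6}\lesssim\|g\|_Z.$$

If $\nabla_\xi f=p+q$, the splitting $\nabla_\xi(f\beta)=(p\beta+f\nabla_\xi\beta)+q\beta$ gives $\|f\beta\|_Z\lesssim\|f\|_Z\|g\|_Z$. This proves (i).

### C.2 Regularity and part (ii)

Case (W) reduces to case (D) on replacing $g$ by $g+\sqrt\varepsilon\sigma f_{in}$, because $\|\sigma\|_{H^9}\lesssim1$.

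For fixed $\xi$ with $v\ne0$, let $\mathcal T(G,h)$ solve $\varepsilon(v\partial_y+D)\mathcal T+\nu\mathcal T=G$ with incoming value $h$. The operator $D$ generates isometries of $H^n$. With all norms taken in $H^n$, Duhamel's formula gives

$$\|\mathcal T(G,h)\|_{L^2_y}\le\nu^{-1}\|G\|_{L^2_y}+(\varepsilon|v|/\nu)^{1/2}\|h\|,\tag{C.4}$$

$$\|\mathcal T(G,h)\|_{L^\infty_y}\le\|h\|+\min\big\{\nu^{-1}\|G\|_{L^\infty_y},\ (\varepsilon|v|\nu)^{-1/2}\|G\|_{L^2_y}\big\}.\tag{C.5}$$

Write $u=m+\varepsilon w$ with $m=\Lambda u$. Lemma 2.3 and the equation give $\|w\|_9+\|v\partial_yu\|_{8,*}\lesssim1$. The coefficients of $m$ are therefore bounded in $H^1_yH^8$. We have

$$w=\mathcal T(Kw+S+G_m,\,h_w),\qquad G_m=-(v\partial_y+D)m,\qquad h_w=\varepsilon^{-1}(\sqrt\varepsilon g+\sigma\sqrt\mu-m).\tag{C.6}$$

By (A.3) and (2.4), $\sqrt\varepsilon\|h_w\|_{in}\lesssim1$.

*Step 1: weighted bounds.* Let $N(\xi)=\|w(\xi)\|_{L^2_yH^7}$. Estimate (C.4) gives

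$$N(\xi)\le\nu^{-1}\int|\mathsf k|N(\xi_*)\,d\xi_*+C\langle\xi\rangle^{-7}.$$

Since $N$ is bounded in $L^2$, it is bounded in $L^\infty$. Each further iteration gains a factor $\langle\xi\rangle^{-1}$, so $[w]_7\lesssim1$.

In (C.5), use the first alternative for $S$ and $Dm$, and the second for $Kw$ and $v\partial_ym$. This gives $\sqrt\varepsilon\|w(\xi)\|_{L^\infty_yH^7}\lesssim\langle\xi\rangle^{-7}\hat v^{-1/2}$. By (C.1), $\sqrt\varepsilon[Kw]_7^\infty\lesssim1$. We may now use the first alternative for $Kw$ as well. Thus

$$[w]_7+\sqrt\varepsilon[w]_7^\infty+[u]_7^\infty\lesssim1.$$

*Step 2: the normal derivative.* The identity $v\partial_yu=S-Lw-Du$ gives

$$[v\partial_yu]_6+\sqrt\varepsilon[v\partial_yu]_6^\infty\lesssim1.$$

Apply (C.4) to $\partial_yu=\mathcal T(K\partial_yu+\varepsilon\partial_yS,\ \partial_yu|_{\text{wall}})$. The boundary term is $O(\langle\xi\rangle^{-6}|v|^{-1/2})$. Splitting the argument of $K$ at $|v|=\eta$ and using (C.1), we get

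$$[\partial_yu]_{6,1/2}\le C\eta^{1/2}[\partial_yu]_{6,1/2}+C\eta^{-1}.$$

To absorb the first term, we need the left side to be finite. For small $\eta$, the function $u$ is the fixed point of

$$u'\mapsto\mathcal T\big(K(1_{|v|<\eta}u')+K(1_{|v|\ge\eta}u)+\varepsilon S,\ u|_{\text{wall}}\big),$$

which is a contraction in $[\cdot]_7^\infty$. By the same calculation, its iterates from zero satisfy $[\partial_yu^{j+1}]_{6,1/2}\le\frac12[\partial_yu^j]_{6,1/2}+C_{\varepsilon,\eta}$. Finiteness follows by lower semicontinuity. Hence

$$[\partial_yu]_{6,1/2}+[\varepsilon\partial_yw]_{6,1/2}\lesssim1.\tag{C.7}$$

*Step 3: velocity derivatives.* On $\{v\ne0\}$,

$$\nabla_\xi\mathcal T(G,h)=\mathcal T\big(\nabla_\xi G-(\nabla\nu+\varepsilon\nabla_x)\mathcal T(G,h),\ \nabla_\xi h\big).\tag{C.8}$$

Write $\nabla_\xi(S/\nu)=p_S+q_S$ as in the definition of $Z$, and let $\mathbf e_1=(1,0,0)$. Applying (C.8) to (C.6) gives $\nabla_\xi w=p+q$, where

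$$q=\mathcal T(\nu q_S-\mathbf e_1\varepsilon\partial_yw,\ 0)$$

and $p$ collects all other terms. By (C.1), (C.4) and (C.7), $[p]_6+[q]_{6,1/2}\lesssim1$.

Now solve the transport equations for $p$ and $q$ for their normal derivatives. This costs one tangential derivative, one velocity weight and one factor $|v|^{-1}$, so

$$[\varepsilon\partial_yp]_{5,3/2}+[\varepsilon\partial_yq]_{5,3/2}\lesssim1.$$

In particular, $[\nabla_\xi(\varepsilon\partial_yw)]_{5,3/2}\lesssim1$. We can therefore apply (C.8) and (C.4) to $q$. Altogether,

$$[p]_6+[q]_{6,1/2}+[\nabla_\xi q]_{5,3/2}+[\nabla_\xi(\varepsilon\partial_yw)]_{5,3/2}\lesssim1.\tag{C.9}$$

It remains to exclude a jump of $w$ across $v=0$. We have

$$w=(\nu+\varepsilon D)^{-1}\big(Kw+S+G_m-\varepsilon v\partial_yw\big).$$

By (C.7), the last term is $O(|v|^{1/2})$ in $L^2_yH^6$. The other terms have locally integrable velocity gradients, so they are continuous in $v$ for almost every $\xi_\parallel$. The one-sided limits of $w$ in $L^2_yH^6$ therefore agree. Thus $\nabla_\xi w=p+q$ in distributions on $\mathbb R^3$, and (ii) follows.

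### C.3 Hermite approximation and part (iii)

Call a function $q$ with values in a Hilbert space *admissible* if, for $v\ne0$,

$$\|q\|\lesssim\langle\xi\rangle^{-3}\hat v^{-1/2},\qquad\|\nabla_\xi q\|\lesssim\langle\xi\rangle^{-3}\hat v^{-3/2}.$$

Such a function need not be square integrable, but its dyadic Hermite blocks are bounded:

$$|(\Pi_{4R}-\Pi_R)q|_2\lesssim1\qquad(R\ge1).\tag{C.10}$$

To prove this, set $\delta=R^{-1/2}$ and split $q=q_<+q_>$ with a smooth cutoff at $|v|\simeq\delta$. On the span of $h_0,\dots,h_j$ we have $\|\phi\|_\infty^2\le\|\phi\|_2\|\phi'\|_2\lesssim j^{1/2}\|\phi\|_2^2$. By duality,

$$|\Pi_{4R}q_<|_2\lesssim R^{1/4}\|q_<\|_{L^1_vL^2_{\xi_\parallel}}\lesssim R^{1/4}\delta^{1/2}=1.$$

For the other part,

$$|(1-\Pi_R)q_>|_2^2\le R^{-1}\sum_i|a_iq_>|_2^2\lesssim R^{-1}\delta^{-2}=1.$$

This proves (C.10).

Suppose now that $\langle\xi\rangle z$ is bounded in $L^2$, and that $\nabla_\xi z$ is the sum of a function bounded in $L^2$ and an admissible one. Then $a_iz$ satisfies (C.10). For $R\ge2$,

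$$|(\Pi_{2R}-\Pi_R)z|_2^2\le R^{-1}\sum_i|(\Pi_{2R}-\Pi_{R/2})a_iz|_2^2\lesssim R^{-1}.$$

Dyadic summation and (2.1) give

$$|(1-\hat\Pi_M)z|_2\lesssim M^{-1/2}.\tag{C.11}$$

By (C.9), this applies to $z=w$ and $z=\xi_iw$, with values in $L^2_yH^5$. It also applies, with values in $L^2_yH^4$, to

$$z=\varepsilon v\partial_yw=Kw+S+G_m-(\nu+\varepsilon D)w.$$

The admissible part of its gradient is $\nu q_S-(\nu+\varepsilon D)q$. Moreover, $\varepsilon\partial_yw$ is itself admissible, by (C.7) and (C.9).

Since $\hat\Pi_Mm=m$, we have $r=(1-\hat\Pi_M)w$. Consequently,

$$\xi_ir=(1-\hat\Pi_M)\xi_iw-[\xi_i,\hat\Pi_M]w,\qquad\varepsilon v\partial_yr=(1-\hat\Pi_M)\varepsilon v\partial_yw-[v,\hat\Pi_M]\varepsilon\partial_yw.$$

Estimates (2.1), (C.10) and (C.11) give $\|r\|_5+\|\varepsilon v\partial_yr\|_{4,*}\lesssim M^{-1/2}$. Integrating $\partial_y(|v||r|^2)$ gives the trace bound

$$\varepsilon|r|_{4,\gamma}^2\lesssim\varepsilon\|r\|_4^2+\|r\|_4\|\varepsilon v\partial_yr\|_{4,*}\lesssim M^{-1}.$$

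Finally, (2.1) implies $|\hat\Pi_Mu|_\nu\lesssim|\langle\xi\rangle u|_2$, so $\|\hat\Pi_Mu\|_{3,\infty}\lesssim[u]_7^\infty\lesssim1$. ∎

## Appendix D: The Wall Density

Consider the steady problem (D) at a fixed frequency $k$, with the notation of Appendix A. We show that

$$|\sigma|\lesssim\|u\|+\|T\|_*+B\tag{D.1}$$

if $k=0$, or if $M$ is odd or infinite. By (2.4), this gives the bound used in case (W).

For $k=0$ we have $\|\partial_y\Lambda u\|\lesssim\|T\|_*$, and (D.1) follows from (A.3).

Let $k\ne0$. By symmetry, it suffices to treat the wall $y=0$. Let $u^+$ be the even part of $u$, and $T^-$ the odd part of $T$, under $\xi\mapsto-\xi$. For odd $M$ we have $u^+\in V_{M-1}$. Hence, for $M$ odd or infinite,

$$(v\partial_y+ik\cdot\xi_\parallel)u^+=\Pi_MT^-$$

holds without a projection on the left.

Fix $\phi_0\in C_c^\infty(\{v\ne0\})$, odd in $v$ and even in $\xi_\parallel$, with $\langle v\sqrt\mu,\phi_0\rangle=1$. Test the equation with the odd function

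$$\Phi=(1-y)e^{-iyk\cdot\xi_\parallel/v}\phi_0.$$

By parity, the boundary term is $\langle vu^+,\phi_0\rangle=\langle vJu^e,\phi_0\rangle=\sigma+O(B)$. Thus

$$|\sigma|\lesssim B+\|u\|+\|T\|_*\|\Pi_M\Phi\|.$$

It remains to bound the weighted norm $\|\Pi_M\Phi\|$ for odd $M$. Since $\Delta_{M+1}\Phi=0$, we have $\xi_i\Pi_M\Phi=\Pi_M\xi_i\Phi+a_i^*\Delta_M\Phi$. It therefore suffices to prove

$$M\int_0^1|\Delta_M\Phi|_2^2\,dy\lesssim1.\tag{D.2}$$

We claim that, for $\phi\in C_c^\infty(\{v\ne0\})$ and $j\ge1$,

$$\int_{\mathbb R}\big|\Delta_j\big(e^{-iyk\cdot\xi_\parallel/v}\phi\big)\big|_2^2\,dy\le C_\phi|k|^{-1}j^{-1/2}.\tag{D.3}$$

Disintegrate $\phi=\int\phi_s\,ds$ along the level sets of $s=k\cdot\xi_\parallel/(|k|v)$. The parameter $s$ has bounded range. Each $\phi_s$ is a smooth, compactly supported density on a plane through the origin, with uniform bounds. By Plancherel's theorem, the left side of (D.3) equals $2\pi|k|^{-1}\int|\Delta_j\phi_s|_2^2\,ds$.

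The operator $\Delta_j$ commutes with rotations, so we may take the plane to be $\{v=0\}$. Then

$$|\Delta_j\phi_s|_2^2=\sum_{l\le j}h_{j-l}(0)^2c_l^2,$$

where $c_l$ is the norm of the degree-$l$ Hermite component of the planar density. The $c_l$ decay rapidly, and $h_l(0)^2\lesssim(1+l)^{-1/2}$ [4, 5]. The sum is therefore $O(j^{-1/2})$, which proves (D.3).

For $|k|\ge\sqrt M$, (D.3) gives (D.2) directly. For $1\le|k|\le\sqrt M$, use

$$M|\Delta_M\Phi|_2^2=\sum_i|\Delta_{M-1}a_i\Phi|_2^2,\qquad a_i\Phi=(1-y)e^{-iyk\cdot\xi_\parallel/v}(\phi_1+y|k|\phi_2).$$

Here $\phi_1$ and $\phi_2$ range over a bounded subset of $C_c^\infty(\{v\ne0\})$. By (D.3), the left side of (D.2) is $O(|k|M^{-1/2})=O(1)$. ∎

## References

[1] C. Cercignani, R. Illner and M. Pulvirenti. *The Mathematical Theory of Dilute Gases*. Springer, 1994.

[2] H. Chen. On regularity of a kinetic boundary layer. arXiv:2406.06916.

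[3] H. Chen, R. Duan and S. Liu. The Boltzmann equation in an infinite layer: spectrum and asymptotics toward the heat equation. arXiv:2511.19950.

[4] G. Szegő. *Orthogonal Polynomials*. American Mathematical Society, 4th edition, 1975.

[5] S. Thangavelu. *Lectures on Hermite and Laguerre Expansions*. Princeton University Press, 1993.

[6] H. Egger and M. Schlottbom. A mixed variational framework for the radiative transfer equation. *Math. Models Methods Appl. Sci.* 22:1150014, 2012.

[7] R. Esposito, Y. Guo, C. Kim and R. Marra. Non-isothermal boundary in the Boltzmann theory and Fourier law. *Commun. Math. Phys.* 323:177–239, 2013.

[8] F. Filbet and C. Mouhot. Analysis of spectral methods for the homogeneous Boltzmann equation. arXiv:0811.2849.

[9] R. T. Glassey. *The Cauchy Problem in Kinetic Theory*. SIAM, 1996.

[10] H. Grad. On the kinetic theory of rarefied gases. *Commun. Pure Appl. Math.* 2:331–407, 1949.

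[11] Y. Gui, L.-B. He and L. Liu. A Fourier spectral method for the cutoff Boltzmann equation: convergence analysis and numerical simulation. arXiv:2603.26220.

[12] Y. Guo. Decay and continuity of the Boltzmann equation in bounded domains. *Arch. Ration. Mech. Anal.* 197:713–809, 2010.

[13] Y. Guo, C. Kim, D. Tonon and A. Trescases. Regularity of the Boltzmann equation in convex domains. arXiv:1212.1694.

[14] Z. Hu, Z. Cai and Y. Wang. Numerical simulation of microflows using Hermite spectral methods. arXiv:1807.06236.

[15] J. Hu, K. Qi and T. Yang. A new stability and convergence proof of the Fourier–Galerkin spectral method for the spatially homogeneous Boltzmann equation. arXiv:2007.05184.

[16] R. Li and Y. Yang. On well-posed boundary conditions for the linear non-homogeneous moment equations in half-space. arXiv:2209.04629.

[17] A. S. Rana and H. Struchtrup. Thermodynamically admissible boundary conditions for the regularized 13 moment equations. *Phys. Fluids* 28:027105, 2016.

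[18] N. Sarna, J. Giesselmann and M. Torrilhon. Convergence analysis of Grad's Hermite expansion for linear kinetic equations. *SIAM J. Numer. Anal.* 58:1164–1194, 2020. arXiv:1809.08213.

[19] N. Sarna and M. Torrilhon. On stable wall boundary conditions for the Hermite discretization of the linearised Boltzmann equation, *J. Stat. Phys.* 170:101–126, 2018; and Entropy stable Hermite approximation of the linearised Boltzmann equation for inflow and outflow boundaries, *J. Comput. Phys.* 369:16–44, 2018.

[20] C. Schmeiser and A. Zwirchmayr. Convergence of moment methods for linear kinetic equations. *SIAM J. Numer. Anal.* 36:74–88, 1998.

[21] M. Torrilhon. Convergence study of moment approximations for boundary value problems of the Boltzmann-BGK equation. *Commun. Comput. Phys.* 18:529–557, 2015.
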